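\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\liek}{\mathfrak k}
\newcommand{\liet}{\mathfrak t}
\newcommand{\lies}{\mathfrak s}
\newcommand{\M}{\mathcal M}
\newcommand{\om}{\omega}
\newcommand{\bom}{\bar\omega}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
\newcommand{\ddb}{2i\partial\bar\partial}
\newcommand{\inpr}[1]{\langle #1\rangle}
\newcommand{\Proof}{\noindent{\em Proof:} }

\begin{document}

\title{Log-Concavity of Intersection Pairings\\ for Nonabelian Group Actions}
\author{Claude}
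\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a compact connected Lie group $K$ with maximal torus $T$ act on a compact symplectic manifold $X$ with moment map $\mu$, and let $\M_\la=\mu^{-1}(\la)/T$ be the quotient at a generic dominant level $\la$. The residue formula of Jeffrey and Kirwan evaluates the intersection pairings on $\M_\la$ of classes in $H^*_T(X)$, and so determines the relations in $H^*(\M_\la)$. We show that the relations and the pairings obey global convexity laws as $\la$ moves across the walls where the topology of $\M_\la$ changes. Every relation at an intermediate level is the sum of a relation at each end. When $X$ is K\"ahler, the determinant of the matrix of pairings of all classes of degree at most $k$ is log-concave in $\la$, for every $k$ (Theorem 7.1). The case $k=0$ is the convexity of the moment polytope together with the log-concavity of the volume of $\M_\la$. The main step is to prove that the logarithm of the Hodge norm of a homology class remains subharmonic across walls.
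\end{abstract}

\section{Introduction}

Let $K$ be a compact connected Lie group with maximal torus $T$, and let $(X,\om)$ be a compact connected symplectic manifold on which $K$ acts with moment map $\mu:X\to\liek^*$. All homology and cohomology in this paper has real coefficients. If $\la$ is a generic point of the open positive Weyl chamber in $\liet^*$, the quotient $\M_\la=\mu^{-1}(\la)/T$ is either empty or an orbifold with a symplectic form $\om_\la$. Its dimension $2d$ does not depend on $\la$. Kirwan \cite{Ki1} showed that the natural map
$$\ka_\la:H^*_T(X)\to H^*(\M_\la),\qquad \eta\mapsto\eta_\la,$$
is onto. By Poincar\'e duality its kernel, the ideal of {\em relations}, is determined by the {\em intersection pairings}
\begin{equation}\label{1.1}
(\eta\zeta)_\la\,e^{i\om_\la}[\M_\la].
\end{equation}
The residue formula of Jeffrey and Kirwan (\cite{JK}, Theorem 8.1) expresses these in terms of the fixed points of $T$.

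As functions of $\la$ the pairings are piecewise polynomial. They are given by sums with many cancellations, from which qualitative information is hard to extract. For $\eta=\zeta=1$, when (\ref{1.1}) is essentially the volume of $\M_\la$, two global laws are known. The support is a convex polytope \cite{At,GS1,Ki2}. For projective $X$, and for torus actions on K\"ahler $X$, the volume is log-concave, by theorems of Okounkov \cite{Ok} and Graham \cite{Gr}. We extend both laws to the pairings in all degrees. Fix $k\ge0$, choose a homogeneous basis $\{\eta_a\}$ of $\bigoplus_{j\le k}H^j_T(X)$, and put
\begin{equation}\label{1.2}
D_k(\la)=\Bigl|\det\Bigl((\eta_a\eta_b)_\la\,e^{i\om_\la}[\M_\la]\Bigr)_{a,b}\Bigr|,
\qquad N_k=\sum_a(d-\deg\eta_a).
\end{equation}

\noindent{\bf Theorem 7.1} {\em Suppose that $X$ is K\"ahler and that $K$ acts holomorphically. The generic levels at which $D_k\ne0$ are the generic points of a convex polytope $\Delta_k$, possibly empty. If $0\le t\le1$ and $\la_0$, $\la_1$, $\la_t=(1-t)\la_0+t\la_1$ are generic, then
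$$D_k(\la_t)\ge D_k(\la_0)^{1-t}D_k(\la_1)^t.$$
If $N_k>0$, then $D_k^{1/N_k}$ is concave on the generic points of $\Delta_k$.}

\medskip
\noindent Here $D_0$ is the volume and $\Delta_0$ is its support. The polytopes $\Delta_0\supset\Delta_1\supset\cdots$ are in general cut by many walls, and no assumption is made about the singularities of the quotients on these walls. Even for a circle acting on projective space the theorem gives a nonlinear inequality for splines (see Section 8).

Theorem \ref{t7.1} is deduced from two more general results. The first (Theorem \ref{t2.2}) holds for every compact symplectic $X$, and says that
\begin{equation}\label{1.3}
\ker\ka_{\la_t}\subset\ker\ka_{\la_0}+\ker\ka_{\la_1}.
\end{equation}
Dually, an equivariant homology class $\varphi$ which comes from both $\M_{\la_0}$ and $\M_{\la_1}$ comes from every generic $\M_{\la_t}$ in between. Each nonzero class $\varphi$ therefore has a convex polytope of its own, and the usual moment polytope belongs to the class of a point.

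In the K\"ahler case $\varphi$ has a Hodge norm $\|\varphi\|_\la$ at each generic point of its polytope. The second result (Theorem \ref{t2.3}) says that
\begin{equation}\label{1.4}
(t,x)\longmapsto\log\bigl\|e^{x(\la_1-\la_0)}\cap\varphi\bigr\|_{\la_t}
\end{equation}
is subharmonic on the whole strip $0<t<1$, $x\in\RR$. Here $\la_1-\la_0$ is regarded as an element of $H^2_T({\rm pt})$. Both results allow the symplectic form to vary along with the level.

The closest earlier work is the following. Tolman and Weitsman \cite{TW} described the relations at a single level for a torus, and Martin \cite{Ma} compared the quotients by $K$ and by $T$; the proof of (\ref{1.3}) builds on both. Goldin, Holm and Jeffrey \cite{GHJ} used the relations to distinguish the chambers of the moment polytope. On a {\em fixed} K\"ahler manifold, the Hodge metrics of the various K\"ahler classes form a polarized variation of Hodge structure \cite{CKS}, which Wang \cite{Wa} has described as a flat Higgs bundle and related to the Brunn--Minkowski inequality. So between two consecutive walls the subharmonicity of (\ref{1.4}) is an instance of a classical property of Hodge norms \cite{Sch}. Our contribution is the passage across walls. There the cohomology of $\M_\la$ jumps, and the Hodge metric on the full cohomology may degenerate. The bimeromorphic geometry of wall crossing which we use goes back to \cite{GS2,Th,DH,Fu2}; see also \cite{WY}.

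The argument at a wall has three steps.
\begin{enumerate}
\item The quotients on the two sides are dominated by one K\"ahler orbifold $Y$. Their K\"ahler classes pull back to a piecewise linear path in $H^2(Y)$, whose velocity jumps by {\em minus an effective divisor} (Proposition \ref{p4.1}).
\item A homology class which comes from both quotients is represented by a cycle disjoint from this divisor (Proposition \ref{p4.3}).
\item For such a class the derivative of the squared Hodge norm jumps by a sum of squares of Hodge norms {\em on the divisor} (Lemma \ref{l3.3}). The jump is therefore nonnegative.
\end{enumerate}

These results constrain the pairings, but they do not replace the residue formula as a way of computing them. The K\"ahler hypothesis in Theorem \ref{t7.1} cannot simply be omitted, because of Karshon's example \cite{Ka} for $k=0$. We have not been able to decide whether it can be replaced by the assumption that the fixed points are isolated. That problem is closely tied to Karshon's question about the hard Lefschetz property for such manifolds \cite{JHKLM}, which we leave open; see \cite{Cho} for recent progress on their Betti numbers.

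Section 2 fixes notation and states Theorems \ref{t2.2} and \ref{t2.3}. Section 3 contains the lemmas on Hodge metrics, and Section 4 constructs the orbifold $Y$. The two theorems are proved in Sections 5 and 6, and Theorem \ref{t7.1} is derived from them in Section 7. Section 8 gives examples.

\section{Equivariant cohomology and families of quotients}

In this section we introduce linear families of quotients, which include the families $\M_{\la_t}$ above, and state the two general theorems.

Let $Z$ be a compact connected $K$-manifold with an invariant almost complex structure $J$. By a {\em Hamiltonian structure} we mean a pair $(\om,\mu)$, where $\om$ is an invariant closed 2-form with $\om(v,Jv)>0$ for $v\neq0$, and $\mu:Z\to\liek^*$ is an equivariant map with $d\inpr{\mu,\xi}=\iota_{\xi_Z}\om$ for all $\xi\in\liek$. Such pairs form a convex cone. In the Cartan model, with differential $d-\iota$, each defines a class $\bom=[\om+\mu]\in H^2_K(Z)$. We call the structure {\em K\"ahler} if $J$ is integrable and $\om$ has type $(1,1)$.

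Only finitely many subalgebras $\lies\subset\liet$ occur as infinitesimal stabilizers for the action of $T$ on $Z$. The restriction $\mu|_\lies$ is constant on each component of the fixed point set $Z^\lies$.

\begin{definition}\label{d2.1}
A Hamiltonian structure is {\em generic} if these constants are nonzero for all such $\lies\ne0$.
\end{definition}

For a generic structure, $0$ is a regular value of the moment map $\mu_T$ for $T$. It is then also a regular value of $\mu$, since any nonzero subalgebra of $\liek$ has a conjugate meeting $\liet$ nontrivially.

Take two generic structures $(\om_0,\mu_0)$ and $(\om_1,\mu_1)$, and set
$$(\om_t,\mu_t)=(1-t)(\om_0,\mu_0)+t(\om_1,\mu_1),\qquad \nu=\bom_1-\bom_0\in H^2_K(Z).$$
The constants in Definition \ref{d2.1} are affine in $t$. So the structure is generic for all but finitely many $t\in[0,1]$, and we call the exceptional values {\em walls}. For generic $t$ we have the quotient $\M_t=\mu_t^{-1}(0)/K$ and the surjection $\ka_t:H^*_K(Z)\to H^*(\M_t)$ of \cite{Ki1}. The class of the reduced symplectic form is $\ka_t(\bom_t)$. Between walls the submanifolds $\mu_t^{-1}(0)$ are equivariantly isotopic, so $\ker\ka_t$ is constant there.

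Let $H^K_*(Z)$ be the graded dual of $H^*_K(Z)$, with $(\eta\cap\varphi)(\zeta)=\varphi(\eta\zeta)$. We identify $H_*(\M_t)$ with the annihilator of $\ker\ka_t$ in $H_*^K(Z)$. Integrals over an orbifold will always be taken with respect to the fundamental class of the underlying space.

\begin{theorem}\label{t2.2}
For every generic $t\in[0,1]$ we have $\ker\ka_t\subset\ker\ka_0+\ker\ka_1$. Equivalently,
$$H_*(\M_0)\cap H_*(\M_1)\subset H_*(\M_t).$$
\end{theorem}

If both structures are K\"ahler, then each $\M_t$ is a K\"ahler orbifold. The $L^2$ inner product of harmonic forms defines the {\em Hodge metric} on $H^*(\M_t)$, and we write $\|\cdot\|_t$ for the dual norm on $H_*(\M_t)$.

\begin{theorem}\label{t2.3}
Suppose the two structures are K\"ahler, and let $\varphi$ be a nonzero element of $H_*(\M_0)\cap H_*(\M_1)$. Then the function
$$u(t,x)=\log\|e^{x\nu}\cap\varphi\|_t^2\qquad(t\mbox{ generic},\ x\in\RR)$$
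extends to a subharmonic function on the strip $0<t<1$.
\end{theorem}

To recover the setting of the introduction, take $Z=X\times K/T$, so that $H^*_K(Z)=H^*_T(X)$. For $\la$ in the open positive chamber, identify $K/T$ with the coadjoint orbit through $-\la$. The product symplectic form and the moment map $(x,kT)\mapsto\mu(x)-k\la$ are affine in $\la$, and the quotient is $\M_\la$. All these forms are compatible with one $J$, namely the product of an invariant compatible almost complex structure on $X$ with the appropriate invariant complex structure on $K/T$. They are K\"ahler if $X$ is.

We call $\la$ {\em generic} if this structure on $Z$ is generic. Each component of $(K/T)^\lies$ contains a point $wT$ with $w$ in the Weyl group $W$. So the nongeneric levels form a finite union of proper affine subspaces, with equations of the form $w\la|_\lies={\rm const}$.

\section{Preliminaries}

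This section concerns the Hodge metric of a single compact K\"ahler orbifold. Lemmas \ref{l3.1} and \ref{l3.2} describe its variation with the K\"ahler class. Lemma \ref{l3.3} gives the sign of its derivative in the direction of a divisor, and Lemma \ref{l3.4} compares it with the Hodge metrics of a modification.

Let $(Y,\om)$ be a compact K\"ahler orbifold of complex dimension $d$; Hodge theory applies to $Y$ by \cite{Ba}. On $V=H^*(Y)$ we have the Hodge metric $(a,b)=\int_Ya\wedge*b$, the operator $L$ of multiplication by $[\om]$, and its adjoint $\La$. The commutator $[L,\La]$ equals $n-d$ in degree $n$, and these operators make $V$ an $\mathfrak{sl}_2$-module.

On any finite dimensional $\mathfrak{sl}_2$-module put $w=e^Le^{-\La}e^L$. If $p$ has weight $-m$ and $\La p=0$, then for $0\le j\le m$
\begin{equation}\label{3.1}
\La L^jp=j(m-j+1)L^{j-1}p,\qquad w\,\frac{L^jp}{j!}=(-1)^j\frac{L^{m-j}p}{(m-j)!}.
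\end{equation}
Weil's formula for the star operator \cite{We} can now be written as
\begin{equation}\label{3.2}
*=w\ep,\qquad \ep=(-1)^{n(n+1)/2}\,i^{r-s}\ \mbox{ on }H^{r,s}(Y),\quad n=r+s.
\end{equation}
In particular the Hodge metric depends only on the class of $\om$. The operator $\ep$ commutes with maps of type $(0,0)$ and anticommutes with maps of type $(-1,-1)$.

The following identities are those of \cite{Wa}, Theorem 1.3 and Proposition 1.4. We include a short proof, whose method will be used again.

\begin{lemma}\label{l3.1}
Let the K\"ahler class vary affinely with $t$, let $N=dL/dt$, and put $A=[\La,N]$. Then
$$\frac{d}{dt}(a,b)=(a,Ab),\qquad\frac{dA}{dt}=[N,N^\dagger],$$
where $N^\dagger$ is the adjoint of $N$.
\end{lemma}
\Proof In the $\mathfrak{sl}_2$-module ${\rm End}(V)$, the element $N$ is a highest weight vector of weight $2$. Put $P=\frac12[\La,A]$. By (\ref{3.1}),
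$$[L,P]=A,\qquad[L,A]=2N,\qquad w^{-1}Nw=P,\qquad w^{-1}Aw=-A.$$
Hence $N^\dagger=*^{-1}N*=\ep^{-1}P\ep=-P$.

Differentiating $[L,\La]$ gives $[L,\La']=A$. Since ${\rm ad}\,L$ is injective in weight $-2$, it follows that $\La'=P=-N^\dagger$, and so $A'=[\La',N]=[N,N^\dagger]$.

With $B=-A/2$ we have $L'=[B,L]$ and $\La'=[B,\La]$. Therefore $w'=[B,w]=wA$, and $*'=*A$ by (\ref{3.2}). $\square$

\begin{lemma}\label{l3.2}
In the situation of Lemma \ref{l3.1}, the function $\log\|e^{xN}a\|_t^2$ is subharmonic in $(t,x)$ for every nonzero $a\in V$.
\end{lemma}
\Proof Put $\psi=e^{xN}a$, $f=\|\psi\|^2_t$ and $S=N+N^\dagger$. The operator $A$ is self-adjoint by Lemma \ref{l3.1}. We have $f_t=(\psi,A\psi)$, $f_x=(\psi,S\psi)$, and
$$f_{tt}=\|A\psi\|^2+\|N^\dagger\psi\|^2-\|N\psi\|^2,\qquad f_{xx}=2\|N\psi\|^2+2(N\psi,N^\dagger\psi).$$
Thus $f_{tt}+f_{xx}=\|A\psi\|^2+\|S\psi\|^2$. The Cauchy--Schwarz inequality gives $f(f_{tt}+f_{xx})\ge f_t^2+f_x^2$, as required. $\square$

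\begin{lemma}\label{l3.3}
Let $D\subset Y$ be a complex suborbifold of codimension one, and let $N_D$ be multiplication by its class. If $a\in V$ restricts to zero on $D$, then
$$(a,[\La,N_D]a)\le0.$$
\end{lemma}
\Proof We may assume that $D$ is connected, and we give it the restricted K\"ahler class. Let $r:V\to H^*(D)$ be restriction. It commutes with $L$, and $\dim D=d-1$. So $r$ is a highest weight vector of weight $1$ in ${\rm Hom}(V,H^*(D))$.

By (\ref{3.1}) we get $w_D^{-1}rw=\La_Dr-r\La$. This map has type $(-1,-1)$, so (\ref{3.2}) yields
$$*_D^{-1}\,r\,*=r\La-\La_Dr.$$
Since $ra=0$, for every $b\in V$ we have
$$(N_Db,a)=c\int_Drb\wedge r(*a)=c\,(rb,\,r\La a)_D,$$
where $c>0$ accounts for orbifold multiplicities. Also $N_Da=0$. Taking $b=\La a$ we obtain
$$(a,[\La,N_D]a)=-(N_D\La a,a)=-c\,\|r\La a\|_D^2.\quad\square$$

\begin{lemma}\label{l3.4}
Let $\pi:Y\to M$ be a holomorphic map of degree one between compact connected K\"ahler orbifolds of dimension $d$, with K\"ahler forms $\theta$ on $Y$ and $\om$ on $M$. Then for $a\in H^*(M)$,
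$$\lim_{\delta\to0^+}\|\pi^*a\|_{\pi^*\om+\delta\theta}=\|a\|_\om.$$
\end{lemma}
\Proof Let $\alpha$ be the harmonic representative of $a$. Enlarging a metric decreases the pointwise norm of a form. So $|\pi^*\alpha|_{\pi^*\om+\delta\theta}\le|\alpha|_\om\circ\pi$ wherever $\pi$ is a local isomorphism, and hence everywhere. Harmonic forms minimize the $L^2$ norm in their class, so
$$\|\pi^*a\|^2_{\pi^*\om+\delta\theta}\le\int_Y(|\alpha|^2_\om\circ\pi)\,\frac{(\pi^*\om+\delta\theta)^d}{d!}\longrightarrow\|a\|_\om^2.$$
This bounds the upper limit. The same bound holds for $*a$. The bound on the lower limit then follows from
$$\|a\|^2_\om=\int_Y\pi^*a\wedge\pi^*(*a)\le\|\pi^*a\|_{\pi^*\om+\delta\theta}\,\|\pi^*(*a)\|_{\pi^*\om+\delta\theta}.\quad\square$$

\section{Reduction to a piecewise linear path}

In this section the structures $(\om_t,\mu_t)$ are K\"ahler. We replace the quotients near a wall by a single orbifold carrying a piecewise linear path of cohomology classes (Proposition \ref{p4.1}). We then locate on this orbifold the homology classes which come from both sides of the wall (Proposition \ref{p4.3}).

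Let $G$ be the complexification of $K$. We use the following standard facts.
\begin{description}
\item[(a)] The group $G$ acts holomorphically on $Z$, and the action extends meromorphically to a compactification of $G$. Consequently the closure $R$ of $\{(z,gz)\}$ in $Z\times Z$ is an irreducible analytic set \cite{So}.
\item[(b)] For generic $t$, the complement of the stable set $Z^s_t=G\mu_t^{-1}(0)$ is analytic. The map $(\xi,p)\mapsto e^{i\xi}p$ is a diffeomorphism from $\liek\times\mu_t^{-1}(0)$ onto $Z^s_t$. The action of $G$ on $Z^s_t$ is proper with finite stabilizers, and $Z^s_t/G=\M_t$ \cite{Ki1,Sj,Fu2}.
\end{description}
The set $Z^s_t$ is constant between walls. Indeed, for $t'$ near $t$ we have $\mu_{t'}^{-1}(0)\subset Z^s_t$, so $\M_{t'}$ is open and compact in the connected space $\M_t$, and it is nonempty if $\M_t$ is.

Fix a wall $c$. Let $Z^s_\pm$, $\M_\pm$ and $\ka_\pm$ belong to the values of $t$ just above and just below $c$, and assume that both quotients are nonempty. Then
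$$U=(Z^s_-\cap Z^s_+)/G$$
is a dense Zariski open subset of each of them.

The set $R$ descends to an analytic subset $\Gamma$ of $\M_-\times\M_+$, which is the closure of the diagonal copy of $U$. Both quotients are Hausdorff, so a point of $\Gamma$ with one coordinate in $U$ lies on this diagonal. Apply canonical embedded resolution \cite{BM} to $\Gamma$ in orbifold charts. We obtain a compact connected K\"ahler orbifold $Y$ and holomorphic maps $\pi_\pm:Y\to\M_\pm$ of degree one, which agree on
$$\tilde U=\pi_-^{-1}(U)=\pi_+^{-1}(U).$$
After further blow-ups, $Y\setminus\tilde U$ is a union of connected suborbifolds $D_j$ of codimension one. Put
$$\rho_\pm=\pi_\pm^*\ka_\pm:H^*_K(Z)\to H^*(Y).$$

\begin{prop}\label{p4.1}
The classes $\rho_\pm(\bom_t)$ have type $(1,1)$, and there are constants $m_j\ge0$ such that
$$\rho_+(\bom_t)-\rho_-(\bom_t)=-(t-c)\sum_jm_j[D_j].$$
\end{prop}
\Proof Fix $t_-<c<t_+$ close to $c$ and put $P_\pm=\mu_{t_\pm}^{-1}(0)$. For every $t$ define a smooth function on $Z^s_\pm$ by
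$$f^\pm_t(e^{i\xi}p)=\int_0^1\inpr{\mu_t(e^{is\xi}p),\xi}\,ds\qquad(\xi\in\liek,\ p\in P_\pm).$$
It is $K$-invariant, affine in $t$, and zero on $P_\pm$. On each $G$-orbit it is the Kempf--Ness function of $\mu_t$ (see \cite{Mu}), so
\begin{equation}\label{4.1}
df^\pm_t(J\xi_Z)=\inpr{\mu_t,\xi}\quad\mbox{on $Z^s_\pm$, for all $\xi\in\liek$}.
\end{equation}
By (\ref{4.1}), adding $(d-\iota)(df^\pm_t\circ J)$ to $\om_t+\mu_t$ cancels $\mu_t$. What remains is the form
$$\sigma^\pm_t=\om_t-\ddb f_t^\pm.$$
It is closed, has type $(1,1)$, and is annihilated by the $\xi_Z$, hence also by the $J\xi_Z$. It therefore descends to $\M_\pm$, where it represents $\ka_\pm(\bom_t)$.

By (\ref{4.1}) the difference $g_t=f^-_t-f^+_t$ is $G$-invariant, so it defines a function on $U$ and on $\tilde U$. On $\tilde U$ we have $\ddb g_t=\tau_t$, where the form
$$\tau_t=\pi_+^*\sigma_t^+-\pi_-^*\sigma_t^-$$
is smooth on all of $Y$.

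Let $t$ be slightly larger than $c$. Each point of $Z^s_+$ can be written as $e^{i\xi}q$ with $\mu_t(q)=0$. By (\ref{4.1}), the function $s\mapsto f^+_t(e^{is\xi}q)$ is convex and has a critical point at $s=0$. So $f^+_t$ is bounded below by its minimum on the compact set $\mu_t^{-1}(0)$. Every orbit in $Z^s_-\cap Z^s_+$ meets $P_-$, where $g_t=-f^+_t$. Hence $g_t$ is bounded above.

Locally on $Y$ write $\tau_t=\ddb h$ with $h$ smooth. Then $g_t-h$ is pluriharmonic off $\bigcup D_j$ and locally bounded above, so it extends to a plurisubharmonic function. Thus $g_t$ is integrable on $Y$, and $\ddb g_t-\tau_t$ is a closed positive $(1,1)$-current supported on $\bigcup D_j$. By the support theorem for currents,
\begin{equation}\label{4.2}
\ddb g_t=\tau_t+\sum_jm_j(t)[D_j],\qquad m_j(t)\ge0.
\end{equation}
For $t$ slightly smaller than $c$ the same argument applies to $-g_t$, and gives (\ref{4.2}) with $m_j(t)\le0$.

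Since $g_t$ and $\tau_t$ are affine in $t$, so are the $m_j(t)$. Hence $m_j(t)=m_j\cdot(t-c)$ with $m_j\ge0$. Now take cohomology classes in (\ref{4.2}). $\square$

\begin{lemma}\label{l4.2}
The kernel of the restriction map from $H^*_K(Z)$ to $H^*_K(Z^s_-\cap Z^s_+)=H^*(U)$ is $\ker\ka_-+\ker\ka_+$.
\end{lemma}
\Proof Let $B$ be a closed analytic subset of a compact K\"ahler manifold $M$. The kernel of $H^*(M)\to H^*(M\setminus B)$ is the sum of the images of the Gysin maps from resolutions of the irreducible components of $B$. This is \cite{De}, Corollaire 8.2.8; the mixed Hodge theory on which it rests is extended to the K\"ahler case in \cite{Fu1}. It follows that the kernel for a union $B_-\cup B_+$ is the sum of the kernels for $B_-$ and $B_+$.

Let $l=\dim T$ and take $M=Z\times_T(S^{2n+1})^l$. This is a compact K\"ahler manifold, being a K\"ahler quotient of $Z\times\CC^{l(n+1)}$. Let $B_\pm\subset M$ be the analytic subsets induced by $Z\setminus Z^s_\pm$. Letting $n\to\infty$, we find that a class $\eta\in H^*_T(Z)$ which vanishes on $Z^s_-\cap Z^s_+$ can be written as $\eta_-+\eta_+$, with $\eta_\pm$ vanishing on $Z^s_\pm$.

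If $\eta$ lies in $H^*_K(Z)=H^*_T(Z)^W$, we may average $\eta_\pm$ over $W$. Then $\eta_\pm\in\ker\ka_\pm$. The opposite inclusion is clear from (b). $\square$

\begin{prop}\label{p4.3}
Let $\varphi\in H_*(\M_-)\cap H_*(\M_+)$, and let $a_\pm\in H^*(\M_\pm)$ be its Poincar\'e duals. Then $\pi_-^*a_-=\pi_+^*a_+$, and this class restricts to zero on every $D_j$.
\end{prop}
\Proof By Lemma \ref{l4.2}, $\varphi$ annihilates the kernel of $H_K^*(Z)\to H^*(U)$. So $\varphi$ is the image of a class in $H_*(U)$. The maps $H_*(\M_\pm)\to H_*^K(Z)$ are injective, so that class maps to $\varphi$ in each of $H_*(\M_\pm)$.

Represent its Poincar\'e dual by a closed form $\beta$ with compact support in $U$. Extended by zero, $\beta$ represents both $a_-$ and $a_+$. Its two pullbacks to $Y$ coincide and are supported in $\tilde U$. $\square$

\section{The proof of Theorem 2.2}

Here $J$ need not be integrable. We prove the theorem first for the torus (Proposition \ref{p5.1}), using a Morse function built from two of the moment maps at once. We then pass to $K$ by means of the residue formula. Write $\ka^T_t$ for the surjection from $H^*_T(Z)$ onto the cohomology of $\M^T_t=\mu_{t,T}^{-1}(0)/T$.

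\begin{prop}\label{p5.1}
For generic $t\in[0,1]$ we have $\ker\ka^T_t\subset\ker\ka_0^T+\ker\ka_1^T$.
\end{prop}
\Proof For $\xi\in\liet$ put $f_t=\inpr{\mu_t,\xi}$. Let $I_t(\xi)\subset H^*_T(Z)$ consist of the classes which vanish on every component $F$ of $Z^T$ with $f_t(F)\le0$. The theorem of Tolman and Weitsman \cite{TW} states that
$$\ker\ka_t^T=\sum_{\xi\in\liet}I_t(\xi).$$
A small perturbation of $\xi$ can only enlarge $I_t(\xi)$. So it is enough to prove
\begin{equation}\label{5.1}
I_t(\xi)\subset I_0(\xi)+I_1(\xi)
\end{equation}
when the zero set of $\xi_Z$ is exactly $Z^T$.

Let $h$ be a $T$-invariant Morse--Bott function with critical set $Z^T$. Then $h$ is equivariantly perfect \cite{AB,Ki1}, which has the following consequences. Let $e^-_F$ be the equivariant Euler class of the negative normal bundle of a component $F$.
\begin{description}
\item[(i)] A class which vanishes on all $F'$ with $h(F')<h(F)$ restricts on $F$ to a multiple of $e_F^-$. A class which vanishes on all of $Z^T$ is zero.
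\item[(ii)] Every multiple of $e_F^-$ is the restriction of a class which vanishes on all $F'\ne F$ with $h(F')\le h(F)$.
\end{description}

List the components of $Z^T$ in nondecreasing order of $f_t$. Let $\eta\in I_t(\xi)$ be nonzero, and let $F$ be the first component with $\eta|_F\ne0$. Then $f_t(F)>0$, so $f_i(F)>0$ for $i=0$ or $i=1$. By (i), $\eta|_F$ is a multiple of the class $e^-_F$ for $f_t$.

Choose a smooth nondecreasing function $\chi:\RR\to\RR$ which is zero on $[f_i(F)/2,\infty)$ and less than $\min f_t-\max f_t$ on $(-\infty,0]$. Put
$$h=f_t+\chi(f_i).$$
At each point $dh$ is the contraction of $\xi_Z$ with $\om_t+\chi'(f_i)\,\om_i$. This form is positive on $J$-complex lines, and so is nondegenerate. Hence the critical set of $h$ is $Z^T$. Along a component of $Z^T$ the Hessian of $h$ is that of $f_t+sf_i$ for a constant $s\ge0$. The latter function is a Hamiltonian for $\xi_Z$ with respect to the symplectic form $\om_t+s\om_i$, so $h$ is Morse--Bott. Moreover $h=f_t$ near $F$, and
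$$h(F')\le h(F)\quad\mbox{whenever $f_t(F')\le f_t(F)$ or $f_i(F')\le0$}.$$

By (ii) there is a class $\zeta$ with $\zeta|_F=\eta|_F$ which vanishes on all these components $F'\ne F$. Then $\zeta\in I_i(\xi)\cap I_t(\xi)$. The class $\eta-\zeta$ lies in $I_t(\xi)$, and it vanishes on $F$ and on all earlier components. Induction along the list proves (\ref{5.1}). $\square$

\medskip
Let $\varpi\in H^*_T({\rm pt})$ be the product of the positive roots, and put ${\rm Alt}=|W|^{-1}\sum_{w\in W}(\det w)\,w$. We have $H^*_T(Z)=H^*_K(Z)\otimes_{H^*_K({\rm pt})}H^*_T({\rm pt})$, and every anti-invariant polynomial is divisible by $\varpi$. Therefore
\begin{equation}\label{5.2}
{\rm Alt}\,H^*_T(Z)=\varpi H^*_K(Z).
\end{equation}
Multiplication by $\varpi$ is injective, since $H^*_T(Z)$ is free over $H^*_T({\rm pt})$ \cite{Ki1}. The next lemma is a form of Martin's theorem \cite{Ma}.

\begin{lemma}\label{l5.2}
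For generic $t$ and $\eta\in H^*_K(Z)$, we have $\ka_t(\eta)=0$ if and only if $\ka^T_t(\varpi\eta)=0$.
\end{lemma}
\Proof Comparing the residue formulas of \cite{JK} for $K$ and for $T$ gives
\begin{equation}\label{5.3}
\int_{\M_t}\ka_t(\zeta)=C\int_{\M^T_t}\ka^T_t(\varpi^2\zeta)\qquad(\zeta\in H^*_K(Z))
\end{equation}
with a constant $C\ne0$; see also \cite{Ma}. If $\ka^T_t(\varpi\eta)=0$, then (\ref{5.3}) shows that $\ka_t(\eta)$ pairs to zero with every class, and so vanishes.

Conversely, suppose $\ka_t(\eta)=0$ and let $\zeta\in H^*_T(Z)$. By (\ref{5.2}) we can write ${\rm Alt}\,\zeta=\varpi\zeta'$ with $\zeta'\in H^*_K(Z)$. The group $W$ acts on $\M^T_t$ preserving the orientation, so
$$\int_{\M^T_t}\ka^T_t(\varpi\eta\,\zeta)=\int_{\M^T_t}\ka^T_t(\varpi^2\eta\,\zeta')=0$$
by (\ref{5.3}). Poincar\'e duality on $\M_t^T$ gives $\ka^T_t(\varpi\eta)=0$. $\square$

\medskip
\noindent{\em Proof of Theorem \ref{t2.2}:} Let $\eta\in\ker\ka_t$. By Lemma \ref{l5.2} and Proposition \ref{p5.1}, $\varpi\eta=\zeta_0+\zeta_1$ with $\zeta_i\in\ker\ka_i^T$. These kernels are $W$-stable. So by (\ref{5.2}) we have ${\rm Alt}\,\zeta_i=\varpi\eta_i\in\ker\ka^T_i$ for some $\eta_i\in H^*_K(Z)$. Then $\varpi\eta=\varpi(\eta_0+\eta_1)$, and hence $\eta=\eta_0+\eta_1$. Finally $\eta_i\in\ker\ka_i$ by Lemma \ref{l5.2}. $\square$

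\begin{corollary}\label{c5.3}
Let $X$ be a compact connected Hamiltonian $K$-manifold and let $E\subset H^T_*(X)$ be a nonzero subspace. The generic $\la$ with $E\subset H_*(\M_\la)$ are the generic points of a convex polytope $\Delta_E$, possibly empty.
\end{corollary}
\Proof The set of these $\la$ is a union of connected components of the generic set. It is bounded, because $\M_\la$ must be nonempty. So its closure $\Delta_E$ is a finite union of polytopes and contains no other generic points. By Theorem \ref{t2.2}, $\Delta_E$ contains the segment joining any two of its generic points. Hence it is convex. $\square$

\section{The proof of Theorem 2.3}

We now combine Sections 3 and 4. The function $u$ will be exhibited near each wall as a limit of subharmonic functions defined by K\"ahler classes on $Y$.

By Theorem \ref{t2.2}, $\varphi\in H_*(\M_t)$ for all generic $t$. In particular these quotients are nonempty and $u$ is defined. Between two walls $\M_t$ is a fixed complex orbifold, whose K\"ahler class $\ka_t(\bom_t)$ has derivative $\ka_t(\nu)$. Poincar\'e duality is an isometry, and it turns cap product with $\nu$ into multiplication by $\ka_t(\nu)$. So $u$ is smooth and subharmonic there, by Lemma \ref{l3.2}.

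Let $c$ be a wall, and choose $\epsilon>0$ so that $[c-\epsilon,c+\epsilon]\subset(0,1)$ contains no other wall. In the notation of Section 4, define
$$\Omega_t=\rho_-(\bom_t)\ \ \mbox{for }c-\epsilon\le t\le c,\qquad \Omega_t=\rho_+(\bom_t)\ \ \mbox{for }c\le t\le c+\epsilon.$$
The two definitions agree at $c$ by Proposition \ref{p4.1}. If $N_\pm$ denotes multiplication by $\rho_\pm(\nu)$, the same proposition gives
\begin{equation}\label{6.1}
N_+-N_-=-\sum_jm_jN_{D_j},\qquad m_j\ge0.
\end{equation}

Fix a K\"ahler class $\theta$ on $Y$. For $t\ne c$ the class $\Omega_t$ is the pullback of a K\"ahler class, so $\Omega_t+\delta\theta$ is K\"ahler for all $\delta>0$. The same is true for $t=c$. Indeed, for $t$ close to $c$,
$$\Omega_c+\delta\theta=(\Omega_t+\tfrac\delta2\theta)+(\tfrac\delta2\theta+\Omega_c-\Omega_t)$$
is a sum of two K\"ahler classes.

Let $a=\pi_\pm^*a_\pm$ be the class given by Proposition \ref{p4.3}; it is nonzero because $\pi_\pm$ has degree one. Since $N_{D_j}a=0$, it follows from (\ref{6.1}) that $e^{xN_-}a=e^{xN_+}a$. Call this class $\psi(x)$. It restricts to zero on each $D_j$, and on either side of the wall it is the pullback of the Poincar\'e dual of $e^{x\nu}\cap\varphi$. Put
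$$u_\delta(t,x)=\log\|\psi(x)\|^2_{\Omega_t+\delta\theta}\qquad(|t-c|\le\epsilon).$$
This function is continuous. On each side of the line $t=c$ it is smooth up to that line, and subharmonic by Lemma \ref{l3.2}. By Lemma \ref{l3.1}, (\ref{6.1}) and Lemma \ref{l3.3},
$$\frac{\partial u_\delta}{\partial t}(c^+,x)-\frac{\partial u_\delta}{\partial t}(c^-,x)
=-\sum_jm_j\frac{(\psi,[\La,N_{D_j}]\psi)}{\|\psi\|^2}\ \ge\ 0.$$
So the distributional Laplacian of $u_\delta$ is nonnegative, and $u_\delta$ is subharmonic for $|t-c|<\epsilon$.

By Lemma \ref{l3.4}, $u_\delta(t,x)\to u(t,x)$ as $\delta\to0$ whenever $t\ne c$. It remains to bound $u_\delta$ above near the wall. The class $\psi(x)$ is a polynomial in $x$ of degree at most $d$. Applying Lemma \ref{l3.4} to its coefficients, we find a constant $C$, independent of $\delta\in(0,1]$, such that
\begin{equation}\label{6.2}
u_\delta(t,x)-d\log\bigl((t+1)^2+x^2\bigr)\le C
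\end{equation}
on the two lines $t=c\pm\epsilon$. For each $\delta$ the left side of (\ref{6.2}) is subharmonic and bounded above between these lines. By the Phragm\'en--Lindel\"of principle, (\ref{6.2}) holds between them as well.

Thus the functions $u_{1/n}$ are locally uniformly bounded above, and the upper semicontinuous regularization of $\limsup_nu_{1/n}$ is subharmonic. It equals $u$ off the wall, since $u$ is continuous there. Doing this at each wall proves Theorem \ref{t2.3}. $\square$

\section{Intersection pairings on symplectic quotients}

We return to the quotients $\M_\la$ of $X$ and the determinants (\ref{1.2}), and prove the main result.

\begin{theorem}\label{t7.1}
Suppose that $X$ is K\"ahler and that $K$ acts holomorphically. The generic levels at which $D_k\ne0$ are the generic points of a convex polytope $\Delta_k$, possibly empty. If $0\le t\le1$ and $\la_0$, $\la_1$, $\la_t=(1-t)\la_0+t\la_1$ are generic, then
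$$D_k(\la_t)\ge D_k(\la_0)^{1-t}D_k(\la_1)^t.$$
If $N_k>0$, then $D_k^{1/N_k}$ is concave on the generic points of $\Delta_k$.
\end{theorem}

We first prove a more general statement about Gram determinants, and then identify $D_k$ with one of them.

\begin{prop}\label{p7.2}
In the K\"ahler setting of Section 2, let $E\subset H_*(\M_0)\cap H_*(\M_1)$ be a nonzero subspace with $\nu\cap E\subset E$. Let $G_E(t)$ be the Gram determinant of a fixed basis of $E$ for the norm $\|\cdot\|_t$. Then for generic $t\in[0,1]$,
$$G_E(t)\le G_E(0)^{1-t}G_E(1)^t.$$
\end{prop}
\Proof Let $\varphi_1,\dots,\varphi_n$ be the basis. The product structures on $Z^n$ are generic for the group $K^n$, with quotients $\M_t^n$. The Hodge metric of a product is the tensor product of the Hodge metrics. Hence
$$\Phi=\sum_{\sigma\in S_n}({\rm sign}\,\sigma)\,\varphi_{\sigma(1)}\otimes\cdots\otimes\varphi_{\sigma(n)}$$
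has squared norm $n!\,G_E(t)$.

The operator $e^{x\nu}\cap$ is unipotent on $E$, so its $n$th tensor power fixes $\Phi$. Theorem \ref{t2.3}, applied to $\Phi$, gives a subharmonic function which does not depend on $x$. Such a function is convex in $t$. Finally, $G_E$ is continuous at the generic values $0$ and $1$. $\square$

\begin{lemma}\label{l7.3}
Let $(Y,\om)$ be a compact K\"ahler orbifold of complex dimension $d$, and let $\{\alpha_a\}$ be a homogeneous basis of $\bigoplus_{j\le k}H^j(Y)$. Then
$$\Bigl|\det\Bigl(\int_Y\alpha_a\alpha_b\,e^{i\om}\Bigr)\Bigr|=c\,\det\bigl((\alpha_a,\alpha_b)\bigr),$$
where $c>0$ depends only on $d$, $k$ and the Betti numbers $b_j(Y)$ for $j\le k$.
\end{lemma}
\Proof Replacing $e^{i\om}$ by $e^\om$ multiplies the rows and columns by numbers of modulus one, so we may do this. The ratio of the two determinants does not depend on the basis. For each $n\le\min(k,d)$ take an orthonormal basis of the primitive classes $p$ of degree $n$, and put
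$$m=d-n,\qquad r=\min\bigl(m,\lfloor(k-n)/2\rfloor\bigr).$$
We use the basis formed by the classes $L^jp$ with $0\le j\le r$. It is orthogonal, and by (\ref{3.1}) and (\ref{3.2}) the norms depend only on $m$ and $j$. The number of classes $p$ of degree $n$ is $b_n-b_{n-2}$.

Basis elements coming from primitive classes of different degrees pair to zero. If $p$ and $q$ both have degree $n$, then
$$\int_YL^ip\,L^jq\,e^\om=\frac{m!}{(m-i-j)!}\int_Ypq\,\frac{\om^m}{m!},$$
where the reciprocal of the factorial of a negative integer is zero. By (\ref{3.2}) the last integral is $(p,\ep^{-1}q)$, and these numbers form an orthogonal matrix.

It remains to see that $\det\bigl(1/(m-i-j)!\bigr)_{0\le i,j\le r}$ is nonzero. Reversing the columns turns it into $\det\bigl(1/(m-r-i+j)!\bigr)$. By the Frobenius determinantal formula, this is the number of standard tableaux on an $(r+1)\times(m-r)$ rectangle divided by $((r+1)(m-r))!$, which is positive. $\square$

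\medskip
\noindent{\em Proof of Theorem \ref{t7.1}:} Let $E=\bigoplus_{j\le k}H_j^T(X)$, with the basis dual to $\{\eta_a\}$. This space is preserved by cap product with every class of degree two. We have $E\subset H_*(\M_\la)$ exactly when $\ka_\la$ is bijective in degrees at most $k$.

If this fails, the matrix in (\ref{1.2}) is singular. If it holds, the Betti numbers of $\M_\la$ in these degrees are those of $H^*_T(X)$, and Lemma \ref{l7.3} gives
\begin{equation}\label{7.1}
D_k(\la)=c/G_E(\la)
\end{equation}
with $c>0$ independent of $\la$. The first assertion now follows from Corollary \ref{c5.3}, with $\Delta_k=\Delta_E$, and the inequality follows from Proposition \ref{p7.2}.

For the last assertion, write $N=N_k$. Multiplying the Hamiltonian structure on $X\times K/T$ by $s>0$ preserves genericity. It multiplies the $(a,b)$ entry in (\ref{1.2}) by $s^{d-(\deg\eta_a+\deg\eta_b)/2}$, and so multiplies the determinant by $s^N$. The constant in (\ref{7.1}) is unchanged.

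Given $\la_0,\la_1\in\Delta_k$, multiply the structure at $\la_i$ by $s_i=D_k(\la_i)^{-1/N}$, so that both determinants become $1$. The segment joining the two new structures contains $s$ times the structure at $\la_t$, where $1/s=(1-t)/s_0+t/s_1$. Proposition \ref{p7.2} gives $s^ND_k(\la_t)\ge1$, that is,
$$D_k(\la_t)^{1/N}\ge(1-t)D_k(\la_0)^{1/N}+tD_k(\la_1)^{1/N}.\quad\square$$

\noindent{\em Remark:} Proposition \ref{p7.2} applies to the annihilator $E$ of any proper graded $H^*_T({\rm pt})$-submodule $I\subset H^*_T(X)$ of finite codimension. So the determinant of the metric induced on $H_T^*(X)/I$ by the Hodge metric of $\M_\la$ is log-concave on the generic points of $\Delta_E$.

\section{Examples}

We describe the polytopes $\Delta_k$ in two families of examples, and write out the first new inequality. In the K\"ahler case $\ka_\la$ is injective in degrees at most $k$ if and only if the unstable set has real codimension greater than $k$. This follows from the equivariant perfection of the Morse stratification \cite{Ki1}.

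\medskip
\noindent\underline{\em Example 1: $X=\PP_n$.} Let a torus act on $\PP_n$ with weights $a_0,\dots,a_n$ which affinely span $\liet^*$. For each closed half-space with $\la$ on its boundary, set to zero the coordinates whose weights lie in that half-space. The unstable set is the union of the resulting linear subspaces. So a generic $\la$ lies in $\Delta_{2k}$ exactly when each such half-space contains at least $k+1$ weights. In other words, $\la$ must have half-space depth at least $k+1$ in the sense of Tukey.

Now take a circle with weights $a_0<\dots<a_n$, where $d=n-1\ge2$. By the residue formula, the volume of $\M_\la$ is a constant multiple of the spline
$$v(\la)=\sum_{a_j<\la}\frac{(\la-a_j)^d}{\prod_{i\ne j}(a_i-a_j)}.$$
Let $\epsilon$ be the derivative of $[\om_\la]$ with respect to $\la$. After a change of basis of constant determinant, the classes of degree at most two map to $1$, $[\om_\la]$ and $\epsilon$. Up to a constant factor, $D_2$ is therefore the absolute value of
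$$\det\begin{pmatrix}v&d\,v&v'\\ d\,v&d(d-1)v&(d-1)v'\\ v'&(d-1)v'&v''\end{pmatrix}
=v\bigl((d-1)v'^2-d\,vv''\bigr).$$
The concavity of $v^{1/d}$, which is the case $k=0$, says that this expression is nonnegative. The case $k=2$ says that its support is $[a_1,a_{n-1}]$, and that its $(3d-4)$th root is concave there.

For instance, for the weights $-2,-1,0,1,2$ we find that $D_2$ is proportional to
$$(4-6\la^2+3|\la|^3)(1-|\la|)(2-|\la|)\qquad(|\la|\le1).$$
The volume is twice continuously differentiable at the wall $\la=0$. By contrast $D_2$ has a strictly concave corner there, which is the jump measured by Lemma \ref{l3.3}.

\medskip
\noindent\underline{\em Example 2: $X=(\PP_1)^N$.} Let $SU(2)$ act on a product of $N$ unit spheres, as in Section 9 of \cite{JK}. Then $\M_\la$ is the space of polygons in $\RR^3$ with $N$ sides of length $1$ and one side of length $\la$. It has a wall at each integer $\la\equiv N\pmod2$ between $0$ and $N$.

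The unstable strata in $(\PP_1)^{N+1}$ correspond to the sets of sides whose total length exceeds half the perimeter. A set of $j$ sides gives a stratum of complex codimension $j-1$. If $N\ge2k+2$, there is no such set with $j\le k+1$ precisely when $k+\la<N-k$. Hence
$$\Delta_{2k}=[0,\,N-2k].$$
The determinant $D_{2k}$ is log-concave on this whole interval, although the ideal of relations changes at every wall inside it.

\begin{thebibliography}{99}

\bibitem{At} M.F. Atiyah, Convexity and commuting Hamiltonians, {\em Bull. London Math. Soc.} {\bf14} (1982) 1--15.

\bibitem{AB} M.F. Atiyah and R. Bott, The Yang--Mills equations over Riemann surfaces, {\em Phil. Trans. Roy. Soc. London} {\bf A308} (1983) 523--615.

\bibitem{Ba} W.L. Baily, The decomposition theorem for $V$-manifolds, {\em Amer. J. Math.} {\bf78} (1956) 862--888.

\bibitem{BM} E. Bierstone and P. Milman, Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant, {\em Invent. Math.} {\bf128} (1997) 207--302.

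\bibitem{CKS} E. Cattani, A. Kaplan and W. Schmid, Degeneration of Hodge structures, {\em Ann. of Math.} {\bf123} (1986) 457--535.

\bibitem{Cho} Y. Cho, Unimodality of Betti numbers for Hamiltonian circle actions in dimension ten, arXiv:2611.38693.

\bibitem{De} P. Deligne, Th\'eorie de Hodge III, {\em Publ. Math. IHES} {\bf44} (1974) 5--77.

\bibitem{DH} I. Dolgachev and Y. Hu, Variation of geometric invariant theory quotients, {\em Publ. Math. IHES} {\bf87} (1998) 5--56.

\bibitem{Fu1} A. Fujiki, Duality of mixed Hodge structures of algebraic varieties, {\em Publ. RIMS} {\bf16} (1980) 635--667.

\bibitem{Fu2} A. Fujiki, K\"ahler quotient and equivariant cohomology, in {\em Moduli of Vector Bundles}, Lecture Notes in Pure and Appl. Math. {\bf179}, Dekker, 1996, 39--53.

\bibitem{GHJ} R. Goldin, T. Holm and L. Jeffrey, Distinguishing the chambers of the moment polytope, {\em J. Symplectic Geom.} {\bf2} (2003) 109--131.

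\bibitem{Gr} W. Graham, Logarithmic convexity of push-forward measures, {\em Invent. Math.} {\bf123} (1996) 315--322.

\bibitem{GS1} V. Guillemin and S. Sternberg, Convexity properties of the moment mapping, {\em Invent. Math.} {\bf67} (1982) 491--513.

\bibitem{GS2} V. Guillemin and S. Sternberg, Birational equivalence in the symplectic category, {\em Invent. Math.} {\bf97} (1989) 485--522.

\bibitem{JHKLM} L. Jeffrey, T. Holm, Y. Karshon, E. Lerman and E. Meinrenken, {\em Moment maps in various geometries}, workshop report, Banff International Research Station, 2005.

\bibitem{JK} L.C. Jeffrey and F.C. Kirwan, Localization for nonabelian group actions, {\em Topology} {\bf34} (1995) 291--327.

\bibitem{Ka} Y. Karshon, Example of a non-log-concave Duistermaat--Heckman measure, {\em Math. Res. Lett.} {\bf3} (1996) 537--540.

\bibitem{Ki1} F.C. Kirwan, {\em Cohomology of Quotients in Symplectic and Algebraic Geometry}, Princeton University Press, 1984.

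\bibitem{Ki2} F.C. Kirwan, Convexity properties of the moment mapping III, {\em Invent. Math.} {\bf77} (1984) 547--552.

\bibitem{Ma} S. Martin, Symplectic quotients by a nonabelian group and by its maximal torus, arXiv:math/0001002.

\bibitem{Mu} I. Mundet i Riera, A Hitchin--Kobayashi correspondence for K\"ahler fibrations, {\em J. Reine Angew. Math.} {\bf528} (2000) 41--80.

\bibitem{Ok} A. Okounkov, Brunn--Minkowski inequality for multiplicities, {\em Invent. Math.} {\bf125} (1996) 405--411.

\bibitem{Sch} W. Schmid, Variation of Hodge structure: the singularities of the period mapping, {\em Invent. Math.} {\bf22} (1973) 211--319.

\bibitem{Sj} R. Sjamaar, Holomorphic slices, symplectic reduction and multiplicities of representations, {\em Ann. of Math.} {\bf141} (1995) 87--129.

\bibitem{So} A.J. Sommese, Extension theorems for reductive group actions on compact Kaehler manifolds, {\em Math. Ann.} {\bf218} (1975) 107--116.

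\bibitem{Th} M. Thaddeus, Geometric invariant theory and flips, {\em J. Amer. Math. Soc.} {\bf9} (1996) 691--723.

\bibitem{TW} S. Tolman and J. Weitsman, The cohomology rings of abelian symplectic quotients, arXiv:math/9807173; published as The cohomology rings of symplectic quotients, {\em Comm. Anal. Geom.} {\bf11} (2003) 751--773.

\bibitem{Wa} Xu Wang, A flat Higgs bundle structure on the complexified K\"ahler cone, arXiv:1612.02182.

\bibitem{WY} Xiangsheng Wang and Xiangdong Yang, Comparison of K\"ahler quotients of torus actions, arXiv:2607.06345.

\bibitem{We} A. Weil, {\em Introduction \`a l'\'etude des vari\'et\'es k\"ahl\'eriennes}, Hermann, 1958.

\end{thebibliography}

\end{document}
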